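# General Relativistic Superfluid Neutron Stars with Entrainment: From Slow Rotation to the Kepler Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The neutrons and protons of a cold neutron star can rotate at different rates while coupled by entrainment. We prove that the full Einstein/superfluid equations have such equilibria in strong gravitational fields, in two regimes. In the first, the proton density is small and the neutrons rotate slowly, but the protons may rotate at any rate up to and including the mass-shedding limit. We obtain that limit in closed form, with a controlled remainder. When the two fluids share a surface at rest, the usual slow-rotation formula is too large in this regime by a factor $(3/2)^{3/2}$, and its slope with respect to the neutron rate has the wrong sign. In the second regime the composition is arbitrary and both fluids rotate slowly. There we show that the second-order formalism approximates true solutions. We also prove, for general equations of state, that entrainment lowers the quadrupole moment and that the composition gradient fixes the sign of the term linear in the relative rotation.

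## I. Introduction

A mature neutron star is far colder than the pairing temperature of its nucleons. Its neutrons should therefore be able to flow through the charged constituents, which we call "protons." Pulsar glitches are commonly attributed to a sudden transfer of angular momentum between these two fluids [1]. One would like to know how the structure of the star depends on the two rotation rates $\Omega_n$ and $\Omega_p$.

Andersson and Comer [2] adapted Hartle's second-order scheme [3] to two fluids. Comer [4] combined it with the mean field entrainment of Comer and Joynt [5], and computed the mass, shape and Kepler limit for two sets of couplings. Kheto and Bandyopadhyay [6] added isospin dependence. Aranguren et al. [7] corrected the mass for stars with a density jump at the surface. Prix, Novak and Comer [8] and Sourie, Oertel and Novak [9] solved the nonlinear equations numerically. The effect of relative rotation on the quadrupole moment has been computed for selected equations of state [2,10], and Yoshida and Eriguchi [11] expanded Newtonian stars to first order in the lag.

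These studies assume that the equilibria exist. The published existence theorems for rotating relativistic fluid stars that we know of concern one fluid in a weak field [12,13]. Mars, Reina and Vera [14] treat one fluid in a strong field, at second order in perturbation theory. None of these theorems reaches mass shedding.

Our main result is the existence of two-fluid stars for every proton rate $0\le\Omega_p\le\Omega_K$, when $\Omega_n$ and an upper bound $s$ on the proton density are small. Neither the gravitational field nor the relative velocity needs to be small. At $\Omega_K$ the surface has an equatorial cusp. If the fluids share a surface at rest, then

$$\Omega_K=\left(\frac23\right)^{3/2}\sqrt{\frac{M}{R^3}}+\frac{16I}{27R^3}\,\Omega_n+O(s+\Omega_n^2),\tag{1}$$

where $M$, $R$ and $I$ are the mass, radius and moment of inertia of the background. The same construction justifies the second-order formalism at any composition. Within that formalism we then replace model calculations of the quadrupole moment by general inequalities.

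Several ingredients are borrowed. The first term of Eq. (1) is that of the relativistic Roche model [15], in which the metric is prescribed. Solving in harmonic coordinates and recovering the gauge condition from the Bianchi identity is the strategy of Refs. [12,16]. The absence of static nonspherical perturbations is known for more regular backgrounds [3,14], and we prove it in the form needed here.

Sec. II sets out the formalism and constructs the solutions. Sec. III checks the matter hypotheses for the $\sigma$-$\omega$ model. Sec. IV derives the Kepler limit and the shape, and Sec. V discusses limitations. An appendix proves two inequalities. We use signature $(-+++)$ and $G=c=1$. The elliptic estimates used are the standard interior $L^q$ and Schauder estimates.

## II. General Relativistic Superfluid Formalism and Nonlinear Equilibria

### A. The full formalism

We use Carter's formalism [17], with master function $\Lambda(n^2,p^2,x^2)$. Let $\Gamma=x^2/np$ be the relative Lorentz factor and put $\mathcal E(n,p,\Gamma)=-\Lambda$. The entrainment coefficient $\mathcal A$ is given by $\mathcal E_\Gamma=\mathcal Anp$.

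We assume that $\mathcal E$ is $C^1$ for $n,p\ge0$ and $\Gamma\ge1$, and that it vanishes in vacuum. Locally uniformly in $\Gamma$, it exceeds a positive multiple of $n+p$ and grows superlinearly. We also assume that $\mathcal A$ is bounded on bounded sets.

All metrics are stationary and axisymmetric, and invariant under equatorial reflection and under $(t,\phi)\to(-t,-\phi)$. For $X=n,p$ put

$$\zeta_X=\partial_t+\Omega_X\partial_\phi,\qquad V_X^2=-g(\zeta_X,\zeta_X),\qquad u_X=\zeta_X/V_X .$$

Both currents are automatically conserved. Wherever a fluid is present, its Euler equation follows from the corresponding first integral [2,8]:

$$\partial_n\mathcal E=\mu\equiv\mu_cV_c/V_n,\qquad \partial_p\mathcal E=\chi\equiv\chi_cV_c/V_p .\tag{2}$$

Here $V_c^2=-g_{tt}(0)$. The central chemical potentials $\mu_c,\chi_c>0$ are held fixed throughout.

We treat all free boundaries at once by choosing the densities to attain

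$$\Psi=\max_{n,p\ge0}\,[\,n\mu+p\chi-\mathcal E(n,p,\Gamma)\,].\tag{3}$$

This implies Eq. (2) for each species present. The stress-energy tensor is $T=\Psi g^{-1}+\tau$, where

$$\tau=(n\mu-\Gamma\mathcal E_\Gamma)\,u_nu_n+(p\chi-\Gamma\mathcal E_\Gamma)\,u_pu_p+\mathcal E_\Gamma\,(u_nu_p+u_pu_n).\tag{4}$$

Distinct maximizers are coexisting phases, and we allow any convex combination of their $\tau$. This cannot occur if $\mathcal E$ is strictly convex in the densities.

Let $g$ be any such metric of class $W^{1,6}_{\rm loc}$, with the $\zeta_X$ timelike in the region considered. Then $g$ and $\Psi$ are differentiable almost everywhere. At such a point, freeze $(n,p)$ at a maximizer. The bracket in Eq. (3) touches $\Psi$ from below, so the two have the same gradient. In coordinates that include $t$ and $\phi$ this reads

$$\partial_i\Psi=\tfrac12\tau^{\alpha\beta}\partial_ig_{\alpha\beta}.\tag{5}$$

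By Killing's equation, Eq. (5) is $\nabla_\alpha T^{\alpha\beta}=0$. Thus the matter is conserved whether or not $g$ solves the field equations.

### B. The two regimes

Put $U=\frac12\ln[g_{tt}/g_{tt}(0)]$, and define the static pressure

$$P(U)=\max\,[(n\mu_c+p\chi_c)e^{-U}-\mathcal E(n,p,1)].\tag{6}$$

In *case S* (slow rotation) the maximum is over $n,p\ge0$. In *case F* (fast protons) it is over $n\ge0$ with $p=0$. At $U=0$ we require a unique maximizer in the interior of this range. Near it the energy must be smooth, with positive definite Hessian in the densities being varied.

The background $g_o=-e^\nu dt^2+e^\lambda dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2)$ is the regular static star with pressure $\Psi_o=P(U_o)$. We assume that its radius $R$ is finite. We impose no condition on its compactness or stability.

Write $e^{-\lambda}=1-2m(r)/r$, $j=e^{-(\nu+\lambda)/2}$ and $w_o=-P'(U_o)$. Since $P$ is convex in $e^{-U}$, both $w_o$ and the energy density $\varepsilon=w_o-\Psi_o$ are nonincreasing in $r$. They may jump. The function $\nu'$ is Lipschitz and positive for $r>0$, and $\nu''(0)>0$.

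In case S the master function is fixed, and we put

$$\delta=|\Omega_n|+|\Omega_p|,\qquad\delta_2=\delta^2 .$$

In case F write $\mathcal E=e(n)+f(p)+\mathcal E_{\rm int}$, with $\mathcal E_{\rm int}=0$ when $np=0$. Fix $e$ and two constants $K,m_p>0$. The remaining functions are arbitrary, subject to the following conditions for some $s>0$.

* **(F1)** Every maximizer in Eq. (3) has $n\le K$ and $p\le s$. In this range of densities, $|\mathcal A|\le K$ and $|\partial_n\mathcal E_{\rm int}|\le Kp$.
* **(F2)** The maximizer of $p\chi-f(p)$ is unique, vanishes exactly for $\chi\le m_p$, and is Lipschitz in $\chi$ with constant $Ks$.
* **(F3)** The numbers defined by
$$1-\frac{3M}{r_K}=\frac{\chi_c^2}{m_p^2}e^{\nu(0)},\qquad\Omega_R=\sqrt{\frac{M}{r_K^3}}\tag{7}$$
satisfy $R<r_K<\infty$ and $\Omega_R^2r^2<e^\nu$ for $r\le r_K$.

Conditions (F1) and (F2) are needed only on a fixed neighborhood of the values that $(\mu,\chi,\Gamma)$ take in $g_o$ for $r\le r_K$, $\Omega_n=0$ and $0\le\Omega_p\le\Omega_R$. The last inequality in (F3) says that the protons move more slowly than light. It holds on any background if $r_K$ is large. If $r\nu'<2$ everywhere, it holds for every $r_K>R$, because $e^\nu/r^2$ then decreases.

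In case F we put

$$\delta=s+|\Omega_n|,\qquad\delta_2=s+\Omega_n^2 .$$

All constants below are uniform in $f$, $\mathcal E_{\rm int}$ and $\Omega_p$.

Finally, let $\rho(r)$ be the regular solution of $(r^2e^{(\nu-\lambda)/2}\rho')'=2\rho/j$ with $\rho/r\to1$ at infinity. It is increasing. The Cartesian coordinates $x^i$ with radius $\rho$ are harmonic for $g_o$. In them $g_o$ is $C^{1,1}$, and it is smooth near the center and outside the star. We write $g=g_o+\gamma$ in these coordinates.

### C. Confining the matter

Equation (3) would also place matter far away, near the light cylinder. We must cut it off without spoiling Eq. (5). Take $\delta$ and $\sup|\gamma|$ small.

In case S, Eq. (3) gives vacuum on a fixed shell outside $R$. Indeed, the chemical potentials there are below their background surface values by a fixed factor, while $\Gamma-1=O(\delta^2)$. We set $T=0$ beyond this shell.

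In case F the vacuum gap closes at mass shedding, so the cut must depend on the metric. Fix a thin shell around $r=r_K$. Let $m_n=\inf e(n)/n$, which is the background value of $\mu$ at $R$. Adding neutrons changes the bracket in Eq. (3) by at most $n(\mu-m_n+Ks)$, so there are none in the shell. By (F2), protons are absent there exactly where $V_p\ge b\equiv\chi_cV_c/m_p$.

The function $V_p^2$ is concave in $\Omega_p$, and in the shell it exceeds $b^2$ at $\Omega_p=0$. Let $\Omega_0(x)\in(0,\infty]$ be the positive root of $V_p^2=b^2$. For $\Omega_p\geq0$, the point $x$ is in vacuum if and only if $\Omega_p\le\Omega_0(x)$. Define, over the shell,

$$\Omega_*[g]=\max_\rho\min_\theta\Omega_0 .\tag{8}$$

This depends continuously on $g$ in the uniform norm. On the background,

$$\Omega_0^2=\frac{3M/r_K-2M/r}{r^2\sin^2\theta},\tag{9}$$

so $\Omega_*[g_o]=\Omega_R$. This value is attained at the nondegenerate saddle $r=r_K$, $\theta=\pi/2$.

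Given a target rate $\hat\Omega\in[0,\infty]$, set

$$\Omega_p=\min(\hat\Omega,\Omega_*[g]).\tag{10}$$

Then $T$ vanishes on every sphere that attains the maximum in Eq. (8). Setting $T=0$ outside such a sphere preserves Eq. (5). For a rough metric there may be several such spheres, and we allow any average of the truncated tensors over a probability measure on their radii. We will see in Sec. IV that the sphere is unique for a solution.

In either case, let $\mathcal S(g)$ be the set of sources $S=8\pi(T-\frac12g\,{\rm tr}\,T)$, with indices lowered, that arise from measurable choices respecting the symmetries. This set is nonempty by measurable selection. It is convex, because the state is unique in the shell where the cut varies. Its elements are uniformly bounded and supported in a fixed ball.

The set also has a closure property. If $g_k\to g$ uniformly and $S_k\in\mathcal S(g_k)$ converges weakly to $S$, then $S\in\mathcal S(g)$. This holds because limits of maximizers in Eqs. (3) and (8) are maximizers. One applies Mazur's lemma to the mixtures of phases, and weak compactness to the probability measures.

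### D. The field equations

Define Banach spaces of symmetric tensors, with the symmetries above, by

$$\mathcal X=\{\gamma\in L^6:\partial\gamma\in L^2\cap L^6\},\qquad\mathcal Y=\{\partial_iF^i:F\in L^2\cap L^6\}.$$

Elements of $\mathcal X$ are bounded and $C^{0,1/2}$, and they tend to zero at infinity. The space $\mathcal Y$ contains $L^{6/5}\cap L^2$, and multiplication by elements of $\mathcal X$ is bounded on it. Bounded subsets of $L^6$ supported in a fixed ball are relatively compact in $\mathcal Y$. Subscripts $\pm$ will denote the parts even and odd under $t\to-t$.

Put $\Theta^\alpha=\Box_gx^\alpha$ and $\Theta_\alpha=g_{\alpha\beta}\Theta^\beta$. We first solve the reduced equations

$$\mathcal R_{\alpha\beta}(g)\equiv R_{\alpha\beta}+\partial_{(\alpha}\Theta_{\beta)}=S_{\alpha\beta}.\tag{11}$$

The left side is $-\frac12\partial_i(g^{ik}\partial_kg_{\alpha\beta})$ plus terms quadratic in $\partial g$. It therefore defines a smooth map from a ball in $\mathcal X$ to $\mathcal Y$.

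Regard the $\Theta_\alpha$ as scalars, so that the added term is the symmetrization of $d\Theta_\alpha\otimes dx^\alpha$. The Bianchi identity and Eq. (5) then give

$$\Box_g\Theta_\beta+\Theta^\alpha\partial_\beta\Theta_\alpha=0,\tag{12}$$

where $\Box_g$ is the scalar wave operator. It is elliptic on stationary functions.

#### 1. The matter terms

Put $w=-g_{tt}\tau^{tt}$, $u=U-U_o$ and $\delta_*=\delta_2+\delta\|\gamma\|$. Uniformly in space,

$$\tau^{t\phi}=O(\delta),\quad\tau^{\phi\phi}=O(\delta_2),\quad\Psi=P(U)+O(\delta_*),\quad w=(n\mu_c+p\chi_c)e^{-U}+O(\delta_*).\tag{13}$$

In case S this follows from $V_X^2=-g_{tt}+O(\delta_*)$ and $\Gamma=1+O(\delta^2)$. In case F the estimate for $V_n$ still holds, and every term containing $p$ is $O(s)$.

The same comparison shows that the actual state (with $p$ dropped in case F) attains the maximum (6) to within $O(\delta_*)$. By convexity of $P$ in $e^{-U}$, it follows that $w\to w_o$ as $\delta,\|\gamma\|\to0$ wherever $w_o$ is continuous. This is almost everywhere, so the convergence holds in every $L^q$ with $q<\infty$. Near the center, Eq. (2) and the Hessian condition give the stronger statement $w=-P'(U)+O(\delta_*)$.

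Dominated convergence also gives

$$\|\Psi-\Psi_o+w_ou\|_{L^6}\le C\delta_*+o(1)\|\gamma_+\|,\tag{14}$$

where $o(1)\to0$ as $\delta,\|\gamma\|\to0$.

The density cannot be linearized pointwise at a free boundary, so we use force balance instead. The radial component of Eq. (5) is

$$\partial_\rho\Psi=-w\,\partial_\rho U+F,\qquad F=\tau^{t\phi}\partial_\rho g_{t\phi}+\tfrac12\tau^{\phi\phi}\partial_\rho g_{\phi\phi},$$

and $F=O(\delta_*)$ in $L^6$. Subtracting the background equation yields

$$\Big(w-w_o-u\frac{dw_o}{dU_o}\Big)\partial_\rho U_o=-\partial_\rho(\Psi-\Psi_o+w_ou)-(w-w_o)\partial_\rho u+F.\tag{15}$$

The first term on the right is controlled in $\mathcal Y$ by Eq. (14). The second is $o(1)\|\gamma_+\|$ in $L^2$, by Hölder's inequality. Away from the center we may divide by the positive Lipschitz function $\partial_\rho U_o$. Hence the bracket on the left obeys the bound (14) in $\mathcal Y$.

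Apart from terms containing $\tau^{t\phi}$ or $\tau^{\phi\phi}$,

$$S_{\alpha\beta}=8\pi\left[(\tfrac12w-\Psi)g_{\alpha\beta}-w\,g_{t\alpha}g_{t\beta}/g_{tt}\right].$$

Let $S'\gamma$ be its linearization, denoted by a dot, with $\dot\Psi=-w_o\dot U$ and $\dot w=\dot U\,dw_o/dU_o$. The last factor is bounded near the center, and elsewhere it is a finite superposition of surface measures on spheres. By the trace theorem, $\|S'\gamma\|_{\mathcal Y}\le C\sup_{r\le R}|\gamma|$. Thus $S':\mathcal X\to\mathcal Y$ is compact.

The preceding estimates show that $\mathcal N=S-S_o-S'\gamma$ satisfies, for every $S\in\mathcal S(g)$,

$$\|\mathcal N\|\le C\delta+o(1)\|\gamma\|,\qquad\|\mathcal N_+\|\le C(\delta_2+\|\gamma\|^2)+o(1)\|\gamma_+\|.\tag{16}$$

#### 2. The linearized equations

We claim that $L=\mathcal R'(g_o)-S'$ is an isomorphism from $\mathcal X$ to $\mathcal Y$. Its principal part is one, by the Lax–Milgram theorem and the local $W^{1,6}$ estimates summed over unit balls. The other terms are compact, since $\partial g_o=O(\rho^{-2})$. It is therefore enough to show that $L\gamma=0$ implies $\gamma=0$.

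Such a $\gamma$ is smooth near the center and outside the star. Interior estimates give $\gamma=O(\rho^{-1/2})$ and $\partial\gamma=O(\rho^{-3/2})$ at infinity. The linearized matter satisfies the linearization of $d\Psi+w\,dU=0$, so it is conserved. The linearized Eq. (12) then gives $\Box_o\dot\Theta_\beta=0$. Since $\dot\Theta\in L^2$, elliptic regularity and the maximum principle give $\dot\Theta=0$. Thus $\gamma$ solves the linearized Einstein equations.

*The odd part.* This is an azimuthal shift vector $B$. With $\bar g$ the background spatial metric, it obeys the momentum constraint

$${\rm div}\,(e^{-\nu/2}\mathcal L_B\bar g)=16\pi w_oe^{-\nu/2}B.$$

Pairing with $B$ gives $\mathcal L_B\bar g=0$. A Killing field that decays at infinity vanishes.

*The even part.* We expand in Legendre harmonics. Only even $l$ occur, and each can be treated separately. The singular part of $S'\gamma$ has no trace-free angular component, so that component of $\gamma$ is in $W^{2,6}_{\rm loc}$. The vector $\xi$ that takes $\gamma$ to the Regge–Wheeler gauge (the area gauge for $l=0$) is therefore in $W^{1,6}_{\rm loc}$. It is $O(\rho)$ at the center and $O(\rho^{1/2})$ at infinity. Gauge covariance extends to such $\xi$ by smooth approximation.

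In the new gauge let the fractional changes of $g_{tt}$, $g_{rr}$ and $g_{\theta\theta}$ be $2hP_l$, $2vP_l$ and $2kP_l$. The functions $h$ and $\tilde k=h+k$ are continuous. For $l\ge2$, the trace-free angular, $r\theta$ and $rr$ equations do not contain $\dot w$. They give $v=-h$ and

$$\tilde k'=-\nu'h,\qquad h'=ah-\frac{(l-1)(l+2)e^\lambda}{r^2\nu'}\tilde k,\tag{17}$$

where, by the background equations,

$$a=-\nu'+\frac{e^\lambda}{\nu'}\Big(8\pi w_o-\frac{4m}{r^3}\Big)=[\ln(j\nu')]'.$$

Consequently

$$\Big(\frac{h\tilde k}{j\nu'}\Big)'=-\frac1j\Big[h^2+\frac{(l-1)(l+2)e^\lambda}{r^2\nu'^2}\tilde k^2\Big].$$

At the center $h=O(r^2)$ and $\tilde k=O(1)$. Outside the star, decay selects $h\propto Q_l^2(r/M-1)=O(r^{-l-1})$ and $\tilde k=O(r^{-l-2})$. Both boundary terms vanish on integration, so $h=\tilde k=0$.

For $l=0$ the equations are

$$\dot m'=4\pi r^2(\dot w-\dot\Psi),\qquad\dot U'=e^\lambda\left[(1+r\nu')\dot m/r^2+4\pi r\dot\Psi\right],$$

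with $\dot m(0)=\dot U(0)=0$. The first gives $|\dot m|\le Cr^3\sup_{[0,r]}|\dot U|$. Gronwall's inequality applied to the second gives $\dot U=\dot m=0$. The remaining constant in $h$ vanishes by decay.

Each harmonic is thus $\mathcal L_\xi g_o$, and $\dot\Theta=0$ becomes $\Box_o\xi^i=0$. The components $\xi^i$ contain only spherical harmonics of odd degree $l'\geq1$. A nonzero regular radial solution of this degree is monotone and grows like $r^{l'}$. This contradicts $\xi=O(\rho^{1/2})$ unless $\xi=0$, which proves the claim.

#### 3. The nonlinear equations

By the inverse function theorem, the map

$$\Phi(\gamma)=\mathcal R(g_o+\gamma)-\mathcal R(g_o)-S'\gamma$$

has a Lipschitz inverse near zero. To each $Y$ in the closed ball of radius $\eta$ in $\mathcal Y$, assign the set

$$\{S-S_o-S'\gamma:\ S\in\mathcal S(g_o+\gamma)\},\qquad\gamma=\Phi^{-1}(Y).$$

Choose $\eta$ small, and then $\delta$ small. By Eq. (16) these sets lie in the same ball. By Sec. II C and the compactness of $S'$, they are nonempty and convex, the graph is closed, and the range is relatively compact.

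The Bohnenblust–Karlin theorem [18] states that a correspondence with these properties, from a closed convex subset of a Banach space to itself, has a fixed point. A fixed point solves Eq. (11), and Eq. (16) gives $\|\gamma\|\le C\delta$. Since $S$ is bounded, elliptic regularity gives $g\in W^{2,q}_{\rm loc}$ for every finite $q$.

This regularity suffices for Eq. (12) to hold weakly. Multiply that equation by $\Theta_\beta$, sum, and integrate with a cutoff. The cutoff can be removed because $\Theta\in L^2\cap L^6$. We obtain

$$\|\partial\Theta\|_2^2\le C\|\Theta\|_3\|\Theta\|_6\|\partial\Theta\|_2\le C\delta\|\partial\Theta\|_2^2 .$$

Thus $\Theta=0$, and $g$ solves the Einstein equations.

Iterating the vacuum equation improves the decay of $\gamma$ to $O(1/\rho)$. The metric is $C^1$, so there are no surface layers. By interpolation it is $C^1$-close to $g_o$. Away from the center, Eq. (5) then forces phases that coexist on a set of positive volume to have the same $w$ up to $O(\delta)$. A finite density jump therefore remains sharp.

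### E. Expansion of the solutions

The quadratic remainder of $\mathcal R$ is $O(\delta^2)$. The second estimate in Eq. (16), followed by Eq. (15), gives

$$\|\gamma_+\|_{\mathcal X}+\|w-w_o\|_{\mathcal Y}\le C\delta_2.\tag{18}$$

Up to $O(\delta_2)$, the source of $L\gamma_-$ is the term proportional to $\tau^{t\phi}$. In case F, $-g_{tt}\tau^{t\phi}=w\Omega_n+O(s)$. Hence

$$g=g_o+g_1+O(s+\Omega_n^2)\quad\text{in }\mathcal X,\tag{19}$$

where $(g_1)_{t\phi}=-\omega r^2\sin^2\theta$ is Hartle's frame-dragging perturbation for the rate $\Omega_n$. This perturbation is already in harmonic gauge. Outside the star $\omega=2I\Omega_n/r^3$.

In case S, suppose also that the background maximizer is unique at almost every radius. Then $n$, $p$ and $\mathcal E_\Gamma$ converge boundedly and almost everywhere to their background values. Using those values, define

$$\Delta=\Omega_n-\Omega_p,\quad x_p=\frac{p\chi}{w_o},\quad\bar\Omega=\Omega_n-x_p\Delta,\quad D=w_ox_p(1-x_p)-\mathcal Anp .$$

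In chemical equilibrium $x_p$ is the proton fraction. We obtain $\gamma_-=g_1+o(\delta)$, where now

$$(\alpha\omega')'=-\beta w_o(\bar\Omega-\omega),\qquad\alpha=\tfrac16r^4j,\qquad\beta=\tfrac{8\pi}3r^4e^{(\lambda-\nu)/2}.\tag{20}$$

The difference between the maxima (3) and (6) lies between the differences of their brackets at the two maximizers. Expand these differences, and write the result in terms of the lapse $N$. In every $L^q$ with $q<\infty$,

$$\Psi=P\big(\ln[N/N(0)]\big)+\tfrac12\kappa r^2e^{-\nu}\sin^2\theta+o(\delta^2),\qquad\kappa=w_o(\bar\Omega-\omega)^2+D\Delta^2.\tag{21}$$

By Eq. (4), the excess azimuthal stress seen by a zero angular momentum observer is $\kappa r^2e^{-\nu}\sin^2\theta+o(\delta^2)$. The local kinetic energy is nonnegative for all velocities exactly when $D\ge0$.

The $o(1)\|\gamma_+\|$ terms in the equation for $L\gamma_+$ are $o(\delta^2)$. The other terms come from $\Psi-P(U)$, $F$, $\tau^{\phi\phi}$, $\tau^{t\phi}\gamma_-$, terms quadratic in $\gamma_-$, and the smooth expansion of $w$ near the center. Each is a fixed quadratic form in $(\Omega_n,\Omega_p)$, up to $o(\delta^2)$ in $\mathcal Y$. Applying $L^{-1}$ proves the following.

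**Result 1.** *In case S, an asymptotically flat solution of the full equations exists for all sufficiently small $\Omega_n$ and $\Omega_p$. If the background state is unique at almost every radius, then $g=g_o+g_1+g_2+o(\delta^2)$ in $\mathcal X$. Here $g_2$ is quadratic in the rates and solves the second-order Einstein equations in the sense of distributions.*

The surfaces of the two fluids may be separate, coincide or cross. Surface terms in the mass, of the kind found in Ref. [7], are contained in Eq. (15).

## III. The $\sigma$-$\omega$ Relativistic Mean Field Model

We take each Fermi sea to be spherical in its own rest frame. This is the covariant treatment of Ref. [9], which differs from that of Ref. [5]. The $\omega$ field is proportional to the total baryon current, and the energy at any relative velocity is

$$\mathcal E=\min_{m_*}\Big[\frac{(m_b-m_*)^2}{2c_\sigma^2}+e_F(n,m_*)+e_F(p,m_*)\Big]+e_F(p,m_e)+\frac{c_\omega^2}2(n^2+p^2+2np\Gamma).\tag{22}$$

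Here $e_F$ is the energy density of a free Fermi gas, $m_b$ is the nucleon mass, and $c_\sigma,c_\omega$ are the ratios of coupling constants to meson masses.

The bracket is strictly convex in $m_*$, so $\mathcal E$ is $C^1$. Also $\mathcal A=c_\omega^2$. The assumptions of Sec. II A therefore hold. Convexity in the densities was not assumed, so self-bound backgrounds are allowed.

With $k_n$ the neutron Fermi momentum,

$$\partial_n\mathcal E=\sqrt{k_n^2+m_*^2}+c_\omega^2(n+p\Gamma).$$

In chemical equilibrium this gives $D=np\sqrt{k_n^2+m_*^2}/(n+p)\ge0$.

The equation for $m_*$ sets $m_b-m_*$ equal to $c_\sigma^2$ times the total scalar density. Each scalar density increases with $m_*$ and is at most the corresponding number density. Adding protons thus lowers $m_*$ by at most $c_\sigma^2p$, and

$$|\partial_n\mathcal E_{\rm int}|\le(c_\sigma^2+c_\omega^2\Gamma)\,p .$$

The interaction bounds of (F1) therefore hold at full coupling strength.

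The remaining conditions in (F1) and (F2) say that the charged fluid is dilute. They can be met with arbitrarily small $s$ by adding a stiffness term proportional to $p^2/s$. They are also met by the quadratic two-fluid polytropes of Ref. [8], with fixed couplings and a proton polytropic constant proportional to $1/s$.

## IV. Results

### A. The Kepler limit

Consider a solution in case F. In the shell of Sec. II C, condition (F2) shows that the untruncated $T$ has $C^{0,1/2}$ norm $O(s)$. Each truncation has the same bound, since $T$ vanishes on the sphere where it is cut. So does any average of truncations. Schauder estimates then give $\|\gamma\|_{C^2}=O(\delta)$ on a smaller shell.

Near the saddle of Eq. (9), $\Omega_0$ is therefore within $O(\delta)$ of its background value in $C^2$. By reflection symmetry its minimum on each nearby sphere is at the equator. Along the equator it has a unique nondegenerate maximum. The cutting sphere is thus unique.

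Take $\hat\Omega=\infty$ in Eq. (10). The protons then reach this saddle, where $V_p=b$ and $dV_p=0$. The second condition says that the outermost protons move on a geodesic, which is the mass-shedding condition. Near the background saddle,

$$V_p^2-b^2\simeq\Omega_R^2\left[r_K^2(\theta-\pi/2)^2-3(r-r_K)^2\right].$$

By the Morse lemma the surface has a wedge-shaped cusp. Its proper opening angle is $2\arctan\sqrt{3(1-2M/r_K)}+O(\delta)$.

The fixed points with $\hat\Omega=\infty$ form a compact set. Let $\Omega_K$ be the least value of $\Omega_*$ on it, and take any $\hat\Omega<\Omega_K$. A fixed point for this target cannot have $\Omega_*\le\hat\Omega$, since it would then belong to that set. Hence it has $\Omega_p=\hat\Omega$.

To compute $\Omega_K$, we may evaluate $\Omega_0$ at the unperturbed saddle, with an error $O(\delta^2)$. By Eq. (19), the equation $V_p^2=b^2$ there is

$$1-\frac{2M}{r_K}-\Omega_0^2r_K^2+\frac{4I\Omega_n\Omega_0}{r_K}=1-\frac{3M}{r_K}+O(s+\Omega_n^2).$$

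Solving for $\Omega_0$ gives our main result.

**Result 2.** *In case F there is $\delta_0>0$ such that, whenever $s+|\Omega_n|<\delta_0$, the full Einstein/superfluid equations have an asymptotically flat solution with compactly supported matter for every $0\le\Omega_p\le\Omega_K$. At $\Omega_K$ the star has a mass-shedding cusp of circumferential radius $r_K+O(\delta)$, and*

$$\Omega_K=\sqrt{\frac M{r_K^3}}+\frac{2I\Omega_n}{r_K^3}+O(s+\Omega_n^2).\tag{23}$$

The limit is sharp to the stated accuracy. Any solution in the ball of Sec. II D 3 whose matter obeys Eq. (3) out to a vacuum sphere in the shell has $\Omega_p\le\Omega_*[g]$. The same estimates give the right side of Eq. (23) for that $\Omega_*[g]$. Entrainment and the neutron-proton interaction enter only the remainder.

Suppose the two chemical potentials reach their thresholds $m_n$ and $m_p$ at the same background radius. This is the common-surface situation considered in Refs. [2,4]. Then Eq. (7) gives $r_K=3R/2$, and Eq. (23) becomes Eq. (1). On the axis both fluids still end at $r=R+O(\delta)$. The ratio of polar to equatorial radius therefore tends to $2/3$.

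The slow-rotation Kepler formula of Refs. [2,4] is $\sqrt{M/R^3}-J/R^3$ plus second-order corrections to the metric and to the level surfaces of the energy. Take two quadratic polytropes with a common surface and a uniform proton fraction of order $s$. Those corrections are then $O(s+\Omega_n^2)$, and the formula predicts

$$\sqrt{M/R^3}-I\Omega_n/R^3+O(s+\Omega_n^2),$$

with an axis ratio tending to $1$. Its leading term is too large by $(3/2)^{3/2}\approx1.84$, and its slope in $\Omega_n$ has the wrong sign. The reason is that a light fluid can move its surface a finite distance while barely changing the metric or the total energy density.

### B. The quadrupole moment

We return to case S, under the hypotheses of Result 1. As in Sec. II D 2, the $l=2$ part of $g_2$ can be put in the Regge–Wheeler gauge, with $h$ and $\tilde k$ continuous. The three equations used there now acquire sources from Eq. (21), the azimuthal stress and the frame dragging. They are the $l=2$ equations of Refs. [2,4]. With $S_+=j\beta\kappa$ and $S_-=j\alpha\omega'^2$, they read $v+h=S_++S_-$ and

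$$\begin{aligned}\tilde k'&=-\nu'h+\Big(\frac1r+\frac{\nu'}2\Big)(S_++S_-),\\ h'&=ah-\frac{4e^\lambda}{r^2\nu'}\tilde k+\frac{\nu'}2(S_++S_-)+\frac{e^\lambda}{r^2\nu'}(S_+-S_-).\end{aligned}\tag{24}$$

The second-order quadrupole moment $Q$ is defined by $h\sim Q/r^3$, and is positive for an oblate star. Since $\omega=2J/r^3$ outside, the first equation gives $\tilde k\sim(MQ-3J^2)/2r^4$.

Let $(h,\tilde k)=(H,-Z)$ be the regular solution of Eq. (17) for $l=2$, which describes a static tide. The functions $H/(j\nu')$ and $Z$ are positive and increasing, since each has a derivative that is a positive multiple of the other. We normalize so that $H\sim r^2$ and $Z\sim2Mr$ at infinity. With $q=r\nu'/2$, define

$$W_\pm=\frac{1+q}{2q}H+\frac Z2\pm\frac{e^\lambda Z}{4q^2}.\tag{25}$$

Equations (17) and (24) give

$$\Big(\frac{hZ+\tilde kH}{j\nu'}\Big)'=W_+\beta\kappa+W_-\alpha\omega'^2 .$$

The quantity being differentiated vanishes at the center and tends to $5Q/4-3J^2/4M$ at infinity. Hence

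$$Q=\frac{3J^2}{5M}+\frac45\int_0^\infty\left(W_+\beta\kappa+W_-\alpha\omega'^2\right)dr.\tag{26}$$

The appendix proves that $W_+>W_->0$ and $W_+'>0$ on every background.

Let $\omega=1-\varpi$ solve Eq. (20) for unit corotation. Then $(\alpha\varpi')'=\beta w_o\varpi$, so $\varpi$ is positive and increases to $1$. Green's identity gives

$$J=\int_0^R\beta w_o\varpi\bar\Omega\,dr,\qquad I=\int_0^R\beta w_o\varpi\,dr.$$

Thus $\Omega\equiv J/I=\Omega_n-\langle x_p\rangle\Delta$, where the average has weight $\beta w_o\varpi$. Write $\omega=\Omega(1-\varpi)+\Delta\,\omega_\Delta$, and put

$$\ell=\langle x_p\rangle-x_p-\omega_\Delta,\qquad\mathcal J=-\alpha\omega_\Delta'.$$

Then $\mathcal J'=\beta w_o\ell$ and $\mathcal J(0)=\mathcal J(R)=0$. Also $\omega_\Delta=0$ outside the star.

Now define

$$G(r)=W_+\varpi+\int_r^\infty W_-\varpi'\,dr .$$

This function is positive, and $G'=W_+'\varpi+(W_+-W_-)\varpi'>0$. Substituting in Eq. (26) and integrating by parts gives $Q=Q_0\Omega^2+Q_1\Omega\Delta+Q_2\Delta^2$, with

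$$\begin{aligned}Q_0&=\frac{3I^2}{5M}+\frac45\int_0^RG\beta w_o\varpi\,dr,\\ Q_1&=\frac85\int_0^RG\beta w_o\ell\,dr=-\frac85\int_0^RG'\mathcal J\,dr,\\ Q_2&=\frac45\int_0^R\left[W_+\beta(w_o\ell^2+D)+W_-\alpha\omega_\Delta'^2\right]dr.\end{aligned}\tag{27}$$

Suppose $x_p$ is nonincreasing. If $\mathcal J$ were positive on a maximal interval, then $\omega_\Delta$ would decrease there and $\ell$ would increase. But $\mathcal J'=\beta w_o\ell$ must take positive values near the left end and negative values near the right end. This is a contradiction, so $\mathcal J\le0$. Moreover, $\mathcal J\equiv0$ exactly when $x_p$ is constant. The signs reverse when $x_p$ is nondecreasing.

For an arbitrary profile, the maximum principle confines $\omega_\Delta$ between the extreme values of $\langle x_p\rangle-x_p$. Hence $|\ell|\le\sup x_p-\inf x_p$. Using $\varpi\ge\varpi(0)$ to compare $Q_1$ with $Q_0$, we arrive at the following.

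**Result 3.** *Under the hypotheses of Result 1, $Q=Q_0\Omega^2+Q_1\Omega\Delta+Q_2\Delta^2$, where $\Omega=J/I$ and $\Delta=\Omega_n-\Omega_p$. The coefficients have these properties.*

1. *$Q_0$ and $Q_1$ do not depend on entrainment. Its entire contribution to $Q$ is $-\frac45\Delta^2\int_0^R W_+\beta\mathcal Anp\,dr$, so increasing $\mathcal A$ lowers $Q$ whenever $\Delta\ne0$.*
2. *$Q_1=0$ if $x_p$ is constant. Otherwise, $Q_1>0$ if $x_p$ is nonincreasing outward, and $Q_1<0$ if it is nondecreasing.*
3. *For every composition, $|Q_1|\le2Q_0(\sup x_p-\inf x_p)/\varpi(0)$.*
4. *$Q_2\ge0$ if $D\ge0$.*

For example, take a star with $J>0$, $D\ge0$ and a proton fraction that falls outward. Let the neutrons rotate faster than the protons. Any transfer of angular momentum that reduces the lag without reversing it then lowers $Q$. With uniform composition, corotation minimizes $Q$ at fixed $J$. Item 3 bounds the linear part of the departure of $QM/J^2$ from its corotating value, which was studied numerically in Ref. [10].

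## V. Conclusions

We have constructed solutions of the nonlinear Einstein/superfluid equations with entrainment and relative rotation, including stars exactly at the mass-shedding limit. In the regime of dilute protons and slow neutrons, Eq. (23) replaces the slow-rotation estimate of that limit. For slow rotation at any composition, we have justified the second-order metric and determined how lag and entrainment change its quadrupole moment.

There are several limitations. The threshold $\delta_0$ is not explicit, so we have not shown that Result 2 extends to the proton fraction of about $0.1$ used in Ref. [4]. Results 1 and 3 have no such restriction. We have not proved uniqueness or stability, and rapidly rotating neutrons are not covered. Like the large relative rotations in Refs. [4,8], those of case F probe the two-fluid model well beyond the lags expected in pulsars. Finally, a crust makes $x_p$ nonmonotone. The sign of $Q_1$ must then be read from Eq. (27), although the other items of Result 3 still apply.

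## Appendix

Put $E=e^\lambda$, $\hat w=4\pi r^2Ew_o$ and $y=(E-1-\hat w)/q$. The background equations and Eq. (17) give, almost everywhere,

$$\frac{rE'}E=2\hat w-2q,\qquad\frac{rq'}q=1-y-2q+\hat w,$$

$$rH'=-(2q+y)H+\frac{2EZ}q,\qquad rZ'=2qH .$$

Since $E=1+2q-8\pi r^2E\Psi_o$, we have $E\le1+2q$ and $y\le2$. Since $\varepsilon$ is nonincreasing,

$$q(1+y)=E\left(3m/r-4\pi r^2\varepsilon\right)\ge0 .$$

Differentiate $W_+$ in Eq. (25). The coefficient of $H$ in $rW_+'$ is $(E-1-\hat w-qy)/2q=0$. What remains is

$$rW_+'=\frac{EZ}{2q^2}(1+y+3q)>0 .$$

In the Newtonian limit this identity is a form of Clairaut's equation.

Next, $W_+-W_-=EZ/2q^2>0$, and

$$r(W_+-W_-)'=\frac{EH}q+\frac{EZ}{q^2}(y-1+q).$$

Subtracting, and eliminating $H$ in favor of $W_-$, gives

$$rW_-'+\frac{2E}{1+q}W_-=\frac{EZ}{2q^2}\left[3-y+q-\frac{E-2q^2}{1+q}\right]\ge\frac{3EZ}{2(1+q)}>0 .$$

At the center $H\sim cr^2$ and $Z\sim c\nu''(0)r^4/4$ with $c>0$, so $W_-(0)=3c/4\nu''(0)>0$. An integrating factor now shows that $W_->0$ for all $r$.
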